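# Front speeds for the Allen–Cahn equation and forced mean curvature flow in arbitrary periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni, Muratov and Novaga proved that in stratified media the invasion speed of an Allen–Cahn front converges to that of forced mean curvature flow. We prove this for every smooth periodic medium and every direction, in dimensions $2\le n\le7$. The forcing may change sign, and the limiting flow need not homogenize. The proof rests on a gradient estimate that needs no coercivity and yields a generalized pulsating wave whenever the speed is positive. We show that stable channels of prescribed mean curvature are the only obstruction to homogenization. We also show that the corresponding convergence statement for the trailing edge is false.

## 1. Introduction

Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ with $n\ge2$, and consider
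$$u_t=\Delta u+\varepsilon^{-2}f(u)+\varepsilon^{-1}a(x,u)\qquad\text{in }\mathbb R^n\times(0,\infty).\tag{AC}$$
Here $a\in C^\infty(\mathbb T^n\times\mathbb R)$ is arbitrary. The function $f$ is smooth, bistable and balanced: $f(0)=f(1)=0$, $f'(0),f'(1)<0$, $\int_0^1f=0$, and $\int_0^uf<0$ for $0<u<1$. Let $q$ be a solution of $q''+f(q)=0$ increasing from $0$ to $1$, and set
$$g(x)=\Big(\int_{\mathbb R}q'^2\Big)^{-1}\int_0^1a(x,u)\,du .$$
On bounded time intervals, the interfaces of (AC) converge as $\varepsilon\to0$ to the flow $V=g-H$ [BSS]. Its level-set equation is
$$u_t=\operatorname{tr}\big(P(Du)D^2u\big)+g(x)|Du|,\qquad P(p)=I-\frac{p\otimes p}{|p|^2}.\tag{MC}$$

Fix a unit vector $e$, and let $u^e$ solve (MC) with initial datum $-e\cdot x$. The function $u^e+e\cdot x$ is periodic, and its maximum $m(t)$ is subadditive by comparison. The *head speed* and *tail speed* are
$$\bar c(g,e)=\lim_{t\to\infty}\frac{m(t)}t=\inf_{t>0}\frac{m(t)}t,\qquad \underline c(g,e)=-\bar c(-g,-e)\le\bar c(g,e).$$
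They are the speeds of the foremost and rearmost points of an initially flat interface. We ask whether they describe (AC) when $t\to\infty$ *before* $\varepsilon\to0$.

### Previous results

Cesaroni, Muratov and Novaga [CMN] raised this question for periodic media. They answered it for the leading edge when the medium is invariant in the direction $e$; see also [CMN2]. That invariance provides an exponentially weighted energy whose minimizers are the fastest waves. Their method does not apply without it.

The flow (MC) is known to homogenize if $g^2>(n-1)|Dg|$ (Lions–Souganidis [LS]), or if $n=2$ and $g>0$ (Caffarelli–Monneau [CM]). Pulsating waves exist for small smooth forcing (Dirr–Karali–Yip [DKY]). Homogenization can fail if $g$ changes sign [CLS]. For $n\ge3$ it can fail even when $g>0$, because the front develops linearly growing fingers [CM].

Gao and Kim [GK] studied head and tail speeds for $g>0$. They pointed out that local regularity was the missing ingredient for constructing localized pulsating waves. Such waves were known in stratified media [CN, GK]. In random media, the recent homogenization theorem of Fischer and Ingmanns [FI] requires continuity of the speed in the driving force, and is therefore obtained for almost every force.

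### Results

Fix $b>0$ such that $f'<0$ on $[-3b,3b]\cup[1-3b,1+3b]$. A solution $u^\varepsilon$ of (AC) is *front-like* if its initial datum is continuous with values in $[-b,1+b]$ and, for some $R$, is at least $1-b$ on $\{e\cdot x\le-R\}$ and at most $b$ on $\{e\cdot x\ge R\}$. The datum may depend on $\varepsilon$. The leading and trailing edges are
$$R^\varepsilon(t)=\sup\{e\cdot x:u^\varepsilon(x,t)\ge\tfrac12\},\qquad r^\varepsilon(t)=\inf\{e\cdot x:u^\varepsilon(x,t)\le\tfrac12\}.$$
We write $s_+=\max(s,0)$.

**Theorem 1 (convergence of the invasion speed).** *Let $2\le n\le7$. For every $a$, every $e$ and all front-like solutions,*
$$\lim_{\varepsilon\to0}\liminf_{t\to\infty}\frac{R^\varepsilon(t)_+}{t}=\lim_{\varepsilon\to0}\limsup_{t\to\infty}\frac{R^\varepsilon(t)_+}{t}=\bar c(g,e)_+ .$$

This follows from two results about (MC). A *profile* is a continuous map $w:\mathbb T^n\to(-\infty,+\infty]$ that is not identically $+\infty$. Put
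$$\mathcal F_g[w]=-\operatorname{tr}\big(P(e+Dw)D^2w\big)+g\,|e+Dw|.$$
Inequalities for $\mathcal F_g[w]$ are understood in the viscosity sense on $\{w<\infty\}$. If $\mathcal F_g[w]=c>0$, the sets $\{e\cdot x+w<ct\}$ form a generalized pulsating wave.

A *stable $g$-channel* is an open set $\emptyset\ne\omega\subsetneq\mathbb T^n$ with the following properties.

* There is a smooth closed immersed hypersurface $\Sigma$ with unit normal $N$ such that, for some $s_0>0$, the map $(y,s)\mapsto y-sN(y)$ is a diffeomorphism from $\Sigma\times(0,s_0)$ onto $\{0<\operatorname{dist}(\cdot,\omega^c)<s_0\}$.
* On $\Sigma$ we have $H=g$ and $-\mathcal L\ge0$, where $\mathcal L=\Delta_\Sigma+|A|^2+\partial_Ng$. Moreover $|\Sigma|\le\int_\omega g$.
* The lift of $\omega$ to $\mathbb R^n$ has no bounded component.

**Theorem 2 (pulsating waves).** *Let $g\in C^\infty(\mathbb T^n)$ and $\bar c(g,e)>0$.*

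*(i) In every dimension there is a profile $w\ge0$ with $\mathcal F_g[w]=\bar c(g,e)$ and $|Dw|\le Ke^{Kw}$. The constant $K$ depends only on $n$, $\|g\|_{C^1}$ and a positive lower bound for $\bar c$.*

*(ii) If $n\le7$, then $\omega=\{w<\infty\}$ is either $\mathbb T^n$ or a stable $g$-channel.*

**Theorem 3 (continuity).** *For $2\le n\le7$, the map $g\mapsto\bar c(g,e)_+$ is continuous on $C^\infty(\mathbb T^n)$ in the uniform norm.*

**Corollary 4 (homogenization).** *Let $2\le n\le7$. Suppose there is no stable $g$-channel and no stable $(-g)$-channel. Then $\bar c=\underline c$ in every direction, and (MC) homogenizes to $u_t=\bar c(g,-Du/|Du|)\,|Du|$. A Lipschitz corrector exists in every direction of nonzero speed. These conclusions hold in each of the following cases:*

*(a) $g^2>(n-1)|Dg|$;*

*(b) $\|g\|_\infty$ is below a dimensional constant, with no restriction on the derivatives of $g$;*

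*(c) $n=2$ and $\underline c(g,e)>0$ for all $e$.*

Case (a) is the condition of [LS]. Case (c) replaces the hypothesis $g>0$ of [CM] by the absence of pinning. For smooth periodic media it answers a question of Feldman [F, §1.2].

**Theorem 5 (failure at the trailing edge).** *Let $n=2$, $e=(0,1)$ and $f(u)=u(1-u)(u-\frac12)$. There is a smooth periodic $a=a(x_1)\ge0$ such that all front-like solutions satisfy*
$$\liminf_{\varepsilon\to0}\liminf_{t\to\infty}\frac{r^\varepsilon(t)}t\ge16>4\pi\ge\underline c(g,e).$$

**Method and scope.** The difficulty in Theorems 1 and 3 is the lower bound. One must show that a finger which outruns the rest of the front survives a small decrease of the force. The equation has no slack far behind the tip, where the finger is almost stationary. We show that the finger approaches a stable hypersurface, and use stability to replace its far part by a strict barrier.

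The restriction $n\le7$ is needed only for the regularity of that hypersurface. For $n\ge8$ we obtain Theorem 1 only for all but countably many constant shifts of $g$ (Remark 6.2). The results of [CMN] also cover Hölder coefficients, Neumann cylinders and convergence of wave profiles, which we do not treat.

## 2. Preliminaries

We use the standard viscosity theory of (MC) [ES, BSS, G, CM]. Comparison holds for bounded semicontinuous sub- and supersolutions whose initial data are separated by a uniformly continuous function. Sub- and supersolutions are preserved by relaxed limits and by nondecreasing changes of the dependent variable. Unbounded functions are compared after composition with $\arctan$.

Put $L=1+\|Dg\|_\infty$. A *$g$-subflow* is a closed set $S\subset\mathbb R^n\times\mathbb R$, with nonempty time slices $S_t$, such that $1_S$ is a subsolution of (MC).

**Lemma 2.1.**

*(a) If $S$ is a $g$-subflow and $S_0\subset\{e\cdot x\le R\}$, then $S_t\subset\{e\cdot x\le R+m(t)\}$ for $t\ge0$.*

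*(b) If $w$ is a profile with $\mathcal F_g[w]\ge c$, then $S_t=\{e\cdot x+w\le ct-s\}$ is a $g$-subflow for each $s$, and $\bar c\ge c$.*

*(c) If $w$ is a finite profile with $\mathcal F_g[w]\le c$, then $\bar c\le c$.*

*Proof.* (a) Comparison gives $u^e(\cdot,t)\ge-R$ on $S_t$.

(b) A continuous nondecreasing function of $ct-s-e\cdot x-w$ that vanishes on $(-\infty,-1]$ is a subsolution on all of space-time. The function $1_S$ is a decreasing limit of such functions. By periodicity, $S_t$ contains points with $e\cdot x\ge ct-C$. Now apply (a).

(c) Compare $u^e$ with $ct-e\cdot x-w+\max w$. ∎

The next lemma goes back to [ESS, BSS].

**Lemma 2.2.** *Let $S$ be an $h$-subflow with $|Dh|\le L$, and let $d(x,t)=\operatorname{dist}(x,S_t)$. If a smooth $\psi$ touches $d$ from below at a point where $d>0$, then at that point*
$$|D\psi|=1,\qquad \psi_t-\Delta\psi\ge-h-Ld .$$

*Proof.* Call the point $(x_0,t_0)$, and let $y_0\in S_{t_0}$ be a nearest point to $x_0$. Since $\psi(x,t_0)\le|x-y_0|$ with equality at $x_0$, the vector $\nu=D\psi$ has length one and $\psi_{\nu\nu}\le0$. The function $1+d(x_0,t_0)-\psi(y+x_0-y_0,t)$ touches $1_S$ from above at $(y_0,t_0)$. Therefore
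$$\psi_t-\Delta\psi\ge\psi_t-\operatorname{tr}(P(\nu)D^2\psi)\ge-h(y_0)\ge-h(x_0)-Ld.\qquad∎$$

## 3. A gradient estimate and the existence of waves

**Proposition 3.1.** *Let $0<\tau\le1$ and $c\ge c_0>0$. Let $h,w\in C^\infty(\mathbb T^n)$ satisfy $|h|,|Dh|\le M$ and $w\ge0$. Put*
$$U=e\cdot x+w,\qquad W=\sqrt{\tau^2+|DU|^2},\qquad \xi=DU/W,$$
*and suppose that*
$$\operatorname{div}\xi=h-c/W.\tag{3.1}$$
*Then $1+W\le Ke^{Kw}$, where $K=K(n,M,c_0)$.*

*Proof. Step 1: an integral estimate.* Write $Q=I-\xi\otimes\xi\ge0$. Then $D\xi=QD^2U/W$ and $(\xi\cdot D)\xi=QDW/W$. We have
$$\operatorname{div}\big((\xi\cdot D)\xi\big)=\operatorname{tr}\big((D\xi)^2\big)+\xi\cdot D\operatorname{div}\xi,$$
and the trace is nonnegative. Hence (3.1) gives
$$\operatorname{div}\Big(\frac{QDW}W\Big)-c\,\frac{\xi\cdot DW}{W^2}\ge-M.\tag{3.2}$$
Since $Dw=DU-e$ and $|Q^{1/2}DU|\le\tau$, we also have
$$|Q^{1/2}Dw|\le2,\qquad \xi\cdot Dw\ge W-2.\tag{3.3}$$

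Let $\beta=c_0/(2M+2)$ and $I_p=\int_{\mathbb T^n}W^pe^{-w}$. Multiply (3.2) by $W^{1+\beta}e^{-w}$ and integrate by parts. By (3.3) and Young's inequality, the first term gives
$$\int e^{-w}\big[-(1+\beta)W^{\beta-1}QDW\cdot DW+W^\beta QDW\cdot Dw\big]\le I_{1+\beta}.$$
The second term gives
$$-\frac c\beta\int e^{-w}\xi\cdot D(W^\beta)=\frac c\beta\int W^\beta e^{-w}(\operatorname{div}\xi-\xi\cdot Dw)\le\frac c\beta\big[(M+2)I_\beta-I_{1+\beta}\big].$$
Because $M+1\le c/(2\beta)$, it follows that $I_{1+\beta}\le(2M+4)I_\beta$. Hölder's inequality and $\int e^{-w}\le1$ now yield
$$\int_{\mathbb T^n}W^{1+\beta}e^{-w}\le(2M+4)^{1+\beta}.\tag{3.4}$$

*Step 2: a pointwise estimate.* We adapt Ecker's derivation of the mean value inequality from Huisken's monotonicity formula [E]. Consider the smooth graphs
$$\mathcal M_t=\{(x,z)\in\mathbb R^{n+1}:U(x)+\tau z=ct\}.$$
They have normal $N=(DU,\tau)/W$, mean curvature $H=\operatorname{div}\xi$, and normal velocity $V=c/W=h-H$. With $\partial_t$ the normal time derivative and $\Delta$ the surface Laplacian,
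$$(\partial_t-\Delta)V=(|A|^2+\partial_Nh)V\ge-MV.$$
Thus $\varphi=W^{\beta/2}$, a convex decreasing function of $V$, satisfies $(\partial_t-\Delta)\varphi\le\frac12\beta M\varphi$.

Fix $X_0=(x_0,z_0)\in\mathcal M_{t_0}$, and let
$$\rho=(4\pi(t_0-t))^{-n/2}e^{-|X-X_0|^2/4(t_0-t)},\qquad Y=H+\partial_N\log\rho.$$
For $\psi\ge0$ with compact spatial support, Huisken's computation gives
$$\frac d{dt}\int_{\mathcal M_t}\psi\rho=\int_{\mathcal M_t}\big[(\partial_t-\Delta)\psi+Y(h-Y)\psi\big]\rho\le\int_{\mathcal M_t}\Big[(\partial_t-\Delta)\psi+\frac{M^2}4\psi\Big]\rho .$$

Take $\psi=\varphi^2\eta^2$, where $\eta$ is a standard ambient cutoff, supported in $B_1(X_0)\times(t_0-1,t_0]$ and equal to $1$ near $(X_0,t_0)$. Since $V+H=h$, the quantity $(\partial_t-\Delta)\eta^2$ is bounded in terms of $n$ and $M$. Absorbing the cross term gives
$$(\partial_t-\Delta)\psi\le\beta M\psi+\varphi^2\big(8|\nabla\eta|^2+|(\partial_t-\Delta)\eta^2|\big).$$
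The kernel $\rho$ is bounded where the last bracket is nonzero. By Gronwall's inequality and the coarea formula,
$$W(x_0)^\beta\le C\int_{t_0-1}^{t_0}\int_{\mathcal M_t\cap B_1(X_0)}W^\beta\le\frac Cc\int_{B_1(X_0)\cap\{U+\tau z\le ct_0\}}W^{1+\beta}\,dx\,dz .$$
On the last domain $w(x)\le w(x_0)+2$. So (3.4) gives $W(x_0)^\beta\le Ce^{w(x_0)}$. ∎

**Proof of Theorem 2(i).** We do not yet assume $\bar c>0$. For $\alpha,\tau\in(0,1]$ and $c\in\mathbb R$, consider on $\mathbb T^n$ the Evans–Spruck regularization with a capillarity term,
$$\operatorname{div}\xi=g+\alpha w-c/W.\tag{3.5}$$
The maximum principle gives $\alpha|w|\le\|g\|_\infty+|c|$. Differentiating (3.5) and evaluating at a maximum of a directional derivative of $w$ gives
$$\alpha|Dw|\le\|Dg\|_\infty.\tag{3.6}$$
The linearization is invertible because $\alpha>0$. The continuity method [GT], starting from $g=0$, therefore gives a unique smooth solution, which depends continuously on $c$.

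Evaluating (3.5) at the extrema of $w$ shows that $w\ge0$ for $c=2\|g\|_\infty$ and $w\le0$ for $c=-2\|g\|_\infty$. Choose $c=c_{\alpha,\tau}$ between these values so that $\min w=0$.

Fix $\alpha$ and let $\tau\to0$ along a subsequence. By (3.6) we obtain a Lipschitz function $w_\alpha\ge0$ and a number $c_\alpha$ with $\mathcal F_{g+\alpha w_\alpha}[w_\alpha]=c_\alpha$. Hence $\mathcal F_g[w_\alpha]\le c_\alpha$, and $c_\alpha\ge\bar c$ by Lemma 2.1(c).

Put $c=\limsup_{\alpha\to0}c_\alpha\ge\bar c$, and suppose that $c>0$. Choose smooth solutions $w_j$ of (3.5) with $\min w_j=0$, $\alpha_j,\tau_j\to0$ and $c_j\to c$. By (3.6), the functions $h_j=g+\alpha_jw_j$ are bounded in $C^1$. Proposition 3.1 gives, for some $\kappa>0$,
$$|Dw_j|\le Ke^{Kw_j},\qquad c_j/W_j\ge\kappa e^{-Kw_j}.\tag{3.7}$$
So the functions $e^{-Kw_j}$ are uniformly Lipschitz. A subsequence converges uniformly to $e^{-Kw}$, where $w$ is a profile with $\min w=0$. By stability, $\mathcal F_g[w]=c$. Lemma 2.1(b) gives $\bar c\ge c$, so $c=\bar c$. ∎

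The argument also shows that $\limsup c_\alpha\le\bar c_+$ in all cases. Since each $w_\alpha$ is Lipschitz, we obtain the following.

**Corollary 3.2.** *For every $c''>\bar c_+$ there are $\delta>0$ and a finite profile $w$ with $\mathcal F_{g+\delta}[w]\le c''$.*

## 4. The channel: proof of Theorem 2(ii)

Let $w$ be the wave just constructed, with speed $c>0$. Suppose that $\omega=\{w<\infty\}\ne\mathbb T^n$, and put $d=\operatorname{dist}(\cdot,\omega^c)$. The function $U=e\cdot x+w$ has no finite local minimum, since the equation would give $0\ge c$ there. Hence the lift of $\omega$ has no bounded component.

The functions $\min\{1,(U-ct-k)_+\}$ solve (MC) with forcing $-g$, and decrease to $1_{\omega^c}$ as $k\to\infty$. Thus
$$\omega^c\text{ is a stationary }(-g)\text{-subflow.}\tag{4.1}$$
By Lemma 2.2, in the viscosity sense and hence in distributions,
$$-\Delta d\ge g-Ld\qquad\text{in }\omega.\tag{4.2}$$

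For sets of finite perimeter in $\mathbb T^n$, define $J_\delta(E)=\operatorname{Per}(E)-\int_E(g-\delta)$. We approximate $\omega$ from inside by minimizers of $J_\delta$. The use of a monotone flow as a one-sided calibration follows White's treatment of mean-convex flows [W].

**Step 1: for $\delta>0$, $J_\delta$ has a minimizer $E_\delta$ among all sets $E\Subset\omega$.** Let $r=\delta/L$ and $0<\rho<r$. Let $E$ minimize $J_\delta$ among subsets of $\{d\ge\rho\}$, and put $\psi=(r-d)_+$. Compare $E$ with $E\cap\{d>s\}$ and integrate over $s\in(0,r)$. The coarea formula gives
$$\int_{\partial^*E}\psi-|E\cap\{d<r\}|\le\int_E\psi\,(g-\delta).$$
On the other hand, mollify (4.2), multiply by $\psi$, integrate by parts over $E$, and remove the mollification. This gives
$$\int_E\psi\,(g-Ld)\le\int_{\partial^*E}\psi-|E\cap\{d<r\}|.$$
Therefore $L\int_E\psi^2=\int_E\psi\,(\delta-Ld)\le0$, that is, $E\subset\{d\ge r\}$. The minimum value is thus independent of $\rho$, which proves the claim.

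**Step 2: the sets $E_\delta$ exhaust $\omega$.** Put $J_*=\inf_{E\Subset\omega}J_0(E)$, and fix $E\Subset\omega$. Let $\eta_j=\min\{1,(T+1-w_j)_+\}$. These functions converge uniformly to the analogous function $\eta$ of $w$. For large $T$ and $j$ we have $\eta_j\ge1_E$. By (3.3), $\xi_j\cdot Dw_j\ge|Dw_j|-3$. Using also (3.5) and (3.7),
$$\int|D\eta_j|-3|\{T<w_j<T+1\}|-\operatorname{Per}(E)\le\int(\eta_j-1_E)\operatorname{div}\xi_j\le\int(\eta_j-1_E)\big(g+\alpha_j(T+1)-\kappa e^{-Kw_j}\big).$$
Let $j\to\infty$, and note that
$$\int|D\eta|-\int g\eta=\int_T^{T+1}J_0(\{w<s\})\,ds\ge J_*.$$
Then let $T\to\infty$, so that $|\{T\le w\le T+1\}|\to0$. We obtain
$$J_0(E)\ge J_*+\kappa\int_{\omega\setminus E}e^{-Kw}.$$

Since $J_0(E_\delta)\le J_*+\delta$, it follows that $|\omega\setminus E_\delta|\to0$. Inside $\omega$, the sets $E_\delta$ are unconstrained local minimizers with bounded forcing, so they satisfy uniform density estimates [M]. Consequently $E_\delta$ contains any given compact subset of $\omega$ when $\delta$ is small. In particular $d_\delta=\operatorname{dist}(\cdot,E_\delta^c)\to d$ uniformly.

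**Step 3: uniform regularity.** As $n\le7$, the boundary $\partial E_\delta$ is smooth and embedded [M]. It satisfies $H=g-\delta$ and $-\mathcal L\ge0$. Comparison with $\emptyset$ gives $|\partial E_\delta|\le\int_{E_\delta}g$.

We use the Schoen–Simon estimate [SS] in the form given in [ZZ, §3.1]. For $3\le n\le7$, a closed, embedded, two-sided, stable hypersurface in $\mathbb T^n$ with $H=h$ has $|A|$ bounded in terms of $n$, $\|h\|_{C^1}$ and an upper bound for its area. For $n=2$ we simply have $|A|=|H|$. So $|A|\le\Lambda$ on $\partial E_\delta$ uniformly in $\delta$, and elliptic regularity bounds all derivatives of $A$.

The inward normal injectivity radius $\rho_\delta$ of $\partial E_\delta$ is also bounded below. Indeed, if $\rho_\delta<1/\Lambda$, there is a segment in $E_\delta$ of length $2\rho_\delta$ that is orthogonal to the boundary at both ends. Near its endpoints, the boundary contains two disjoint graphs over a disc $D_R$ of small fixed radius $R$. They are at distance at most $2\rho_\delta+CR^2$ from each other. Removing the region between them changes $J_\delta$ by at most
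$$-2|D_R|+CR^{n-2}(\rho_\delta+R^2).$$
If $R$ is small and $\rho_\delta\le R^2$, this is negative, contradicting minimality.

Thus, for some $s_0<1/(2\Lambda)$, the functions $d_\delta$ are smooth on $\{0<d_\delta<s_0\}$ with uniform bounds. Hence $d$ is smooth on $\{0<d<s_0\}$, and $\{d_\delta=s_0/2\}$ converges smoothly to $\{d=s_0/2\}$. Push these hypersurfaces outward by $s_0/2$. This shows that $\partial E_\delta$ converges smoothly to an immersed hypersurface $\Sigma$ with the required collar. The curvature equation, the stability inequality and the area bound pass to the limit. ∎

## 5. Cutting off the wave

**Proposition 5.1.** *Let $n\le7$ and $0<c'<c=\bar c(g,e)$. For all small $\delta>0$ there is a profile $\tilde w$ with $\mathcal F_{g-\delta}[\tilde w]\ge c'$. It is finite on any prescribed compact subset of $\omega$, provided $\delta$ is small enough.*

*Proof.* On a compact subset of $\omega$ the wave $w$ is Lipschitz, so there
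$$\mathcal F_{g-\delta}[w]\ge c-C\delta\ge c'\tag{5.1}$$
for small $\delta$. This settles the case $\omega=\mathbb T^n$. Otherwise we modify $w$ in the collar of each component of $\Sigma$. These collars are disjoint, so we write the argument as if $\Sigma$ were connected.

**Step 1: a foliation.** By stability there are $\phi>0$ and $\mu\in\{0,1\}$ with $-\mathcal L\phi=\mu$. Here $\mu=1$ if the first eigenvalue of $-\mathcal L$ is positive, and $\mu=0$ if it is zero.

Let $\mathcal N(v)$ denote the value of $g-H$ on the graph $y-v(y)N(y)$. The map $(v,k)\mapsto(\mathcal N(v)-k,\int_\Sigma v)$, with $k\in\mathbb R$, has linearization $(v,k)\mapsto(-\mathcal Lv-k,\int_\Sigma v)$ at the origin. This operator has index zero between Hölder spaces. An element of its kernel satisfies $\int v\mathcal Lv=0$. So $v$ is zero or a first eigenfunction, and $\int v=0$ forces $v=0$ and $k=0$.

The implicit function theorem now gives a smooth family $v_\lambda$ with $v_0=0$, $\partial_\lambda v_\lambda|_{\lambda=0}=\phi$ and
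$$\mathcal N(v_\lambda)=k(\lambda),\qquad k(0)=0,\quad k'(0)=\mu .$$
The leaves $0\le\lambda\le\lambda_0$ foliate a collar of $\Sigma$. We regard $\lambda$ as a function on this collar, and extend $N$ and $\phi$ by $N=-D\lambda/|D\lambda|$ and $\phi=1/|D\lambda|$. The symbol $\top$ denotes projection onto the leaves.

**Step 2: a cell problem on $\Sigma$.** There are $\theta_*>0$ and $\chi\in C^\infty(\Sigma)$ such that $X=e^\top+\nabla\chi$ satisfies
$$\phi^{-1}\operatorname{div}_\Sigma(\phi^2X)+\theta_*\mu\,\phi|X|^2+c\phi=1/\theta_*.\tag{5.2}$$
If $\mu=0$, this follows from the Fredholm alternative, with $1/\theta_*=c\int\phi^2/\int\phi$.

If $\mu=1$, let $\Lambda(\theta)$ be the principal eigenvalue of the operator
$$z\mapsto\phi^{-1}\operatorname{div}_\Sigma(\phi^2\nabla z)+2\theta\phi\,e^\top\!\cdot\nabla z+\theta\big[\phi^{-1}\operatorname{div}_\Sigma(\phi^2e^\top)+\theta\phi|e^\top|^2+c\phi\big]z .$$
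It is continuous in $\theta$, and $\Lambda(0)=0$. For $\theta>0$, write the positive eigenfunction as $\exp(\theta\chi)$. Then the left side of (5.2), with $\theta$ in place of $\theta_*$, equals $\Lambda(\theta)/\theta$. Multiplying by $\phi$ and integrating gives $\Lambda(\theta)\ge\theta c\int\phi^2/\int\phi$. Since $c>0$, some $\theta_*>0$ has $\Lambda(\theta_*)=1$.

Extend $\chi$ smoothly to the collar.

**Step 3: an ansatz.** Let $h$ be a small positive $C^1$ function with $h'$ bounded, and set
$$B_h=\chi+\int_\lambda^{\lambda_0}\frac{ds}{h(s)}.$$
With $Y=e+D\chi$, we have $e+DB_h=(h\phi)^{-1}(N+h\phi Y)$. Its direction is $\Xi(x,h(\lambda(x)))$, where $\Xi(x,s)=(N+s\phi Y)/|N+s\phi Y|$. Taylor expansion in $s$ gives
$$\operatorname{div}_x\Xi=\operatorname{div}N+s\operatorname{div}(\phi Y^\top)+O(s^2),\qquad \partial_s\Xi\cdot D\lambda=s\phi|Y^\top|^2+O(s^2).$$
For a field $Z$ tangent to the leaves, the coarea formula gives $\operatorname{div}Z=\phi^{-1}\operatorname{div}_{\rm leaf}(\phi Z)$. Also $g-\operatorname{div}N=k(\lambda)$. Using (5.2), we obtain for $\hat c\in\{c,c'\}$
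$$\frac{\mathcal F_g[B_h]-\hat c}{|e+DB_h|}=k-h\Big[\frac1{\theta_*}+(h'-\theta_*\mu)\phi|X|^2-(c-\hat c)\phi+O(\lambda+h)\Big].\tag{5.3}$$
Here $\phi$ and $X$ are evaluated at the foot point on $\Sigma$. The error term is uniform as long as $h'$ stays bounded.

Since $c'<c$, we can choose $\theta_*<\theta_1<\theta_2$ with
$$\frac1{\theta_*}+(\theta_2-\theta_*)\mu\phi|X|^2-(c-c')\phi<\frac1{\theta_2}\qquad\text{on }\Sigma.\tag{5.4}$$
Fix $\lambda_0$ small enough that the $O(\lambda_0)$ errors below preserve (5.4) and the inequality $1/\theta_*>1/\theta_1$.

**Step 4: a lower bound for $w$.** For $0<\sigma\le\lambda_0$, put
$$k_\sigma=k+\sigma\quad\text{if }\mu=1,\qquad k_\sigma=\sqrt{k_+^2+\sigma^2}\quad\text{if }\mu=0.$$
On $[0,\lambda_0]$ we have $k_\sigma>0$, $k_\sigma\ge k$ and $k_\sigma'=\mu+O(\lambda_0)$.

Take $h=\theta_1k_\sigma$ and $\hat c=c$. The bracket in (5.3) exceeds $1/\theta_1$, so $\mathcal F_g[B_h]<c$. Hence $w-B_h$ has no local minimum in $\{0<\lambda<\lambda_0\}$. It tends to $+\infty$ as $\lambda\to0$, because $B_h$ is bounded. Its minimum is therefore attained on $\{\lambda=\lambda_0\}$, where $B_h=\chi$. Letting $\sigma\to0$ gives
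$$w\ge\frac{I(\lambda)}{\theta_1}-C,\qquad I(\lambda)=\int_\lambda^{\lambda_0}\frac{ds}{k(s)_+}.\tag{5.5}$$
Since $w$ is finite for $\lambda>0$ and $k$ is Lipschitz, (5.5) forces $k>0$ on $(0,\lambda_0]$. Since $k(0)=0$, we have $I(\lambda)\to\infty$ as $\lambda\to0$.

**Step 5: gluing.** For small $\delta>0$, let $\lambda_\delta$ be the largest zero of $k-\delta$ in $(0,\lambda_0)$. Then $\lambda_\delta\to0$ as $\delta\to0$. On $(\lambda_\delta,\lambda_0]$ take $h=\theta_2(k-\delta)$, and put $B^\delta=B_h+C_1$. Here $C_1$ is a fixed constant with $\chi+C_1>w$ on $\{\lambda=\lambda_0\}$.

By (5.3) and (5.4), $\mathcal F_{g-\delta}[B^\delta]>c'$. Moreover $B^\delta\to\infty$ as $\lambda\downarrow\lambda_\delta$. For fixed $\lambda>0$,
$$B^\delta\to\chi+C_1+I(\lambda)/\theta_2\qquad\text{as }\delta\to0.$$
Because $\theta_2>\theta_1$, (5.5) provides $\lambda_1\in(0,\lambda_0)$ such that $B^\delta<w$ on $\{\lambda=\lambda_1\}$ for all small $\delta$. Define
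$$\tilde w=\begin{cases}w&\text{in }\omega\setminus\{0<\lambda\le\lambda_0\},\\ \min(w,B^\delta)&\text{if }\lambda_1\le\lambda\le\lambda_0,\\ B^\delta&\text{if }\lambda_\delta<\lambda<\lambda_1,\\ +\infty&\text{elsewhere.}\end{cases}$$
The orderings on the two gluing leaves are strict, so $\tilde w$ is a profile. It uses $w$ only on a compact subset of $\omega$ that is independent of $\delta$, and (5.1) applies there. A minimum of supersolutions is a supersolution. Hence $\mathcal F_{g-\delta}[\tilde w]\ge c'$. ∎

**Proof of Theorem 3.** By comparison, $\bar c$ is nondecreasing in $g$. Lemma 2.1, Corollary 3.2 and Proposition 5.1 give $\bar c(g\pm\delta,e)_+\to\bar c(g,e)_+$ as $\delta\downarrow0$. ∎

## 6. The Allen–Cahn equation

The next construction follows the distance-function method of [ESS, BSS]. We give the details because the barrier must be valid for all times. It works in every dimension.

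**Proposition 6.1.** *Let $w$ be a profile with $\mathcal F_{g-\delta}[w]\ge c$, where $\delta>0$ and $c\in\mathbb R$. There are $C,\varepsilon_0>0$ with the following property. For $\varepsilon<\varepsilon_0$ and every front-like solution $u$, there are $s,t_0$ such that for $t\ge t_0$,*
$$u\ge-C\varepsilon\ \text{ everywhere},\qquad u\ge1-C\varepsilon\ \text{ on }S_t=\{e\cdot x+w\le ct-s\}.$$

*Proof. Step 1: the transition layer.* Primes denote derivatives in the layer variable $z$. At each end of $\mathbb R$, $q'$ is comparable to a decaying exponential. By the definition of $g$, the function
$$G(x,z)=\int_{-\infty}^z\big(g(x)q'-a(x,q)\big)q'$$
tends to zero as $z\to+\infty$. Hence $|G|\le Cq'$. So $q_1=q'\int_0^zG/q'^2$ is bounded, and it solves
$$q_1''+f'(q)q_1=gq'-a(x,q).$$
The equation shows that $q_1''$, and hence $q_1'$, is bounded. Differentiating it gives $(q'q_1''-q''q_1')'=O(q'^2)$. Integrating from $\pm\infty$ yields $(q_1'/q')'=O(1)$, so
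$$|q_1'|+|q_1''|\le C(1+|z|)q'.$$
The $x$-derivatives of $q_1$ obey the same bounds.

Choose $\sigma>0$ so small that $\sup_{\mathbb R}\big(-\frac\delta2q'+\sigma f'(q)\big)<0$. Let $\ell=C_0|\log\varepsilon|$, with $C_0$ so large that $(1+|z|)q'\le\varepsilon^2$ for $|z|\ge\ell$. Take a smooth $\zeta$ with $0\le\zeta'\le1$ and $|\zeta''|\le C$, equal to $z$ on $[-\ell,\ell]$ and constant on each half-line $\pm z\ge\ell+1$. Put
$$\Phi(x,z)=q(\zeta(z))+\varepsilon q_1(x,\zeta(z))-\varepsilon\sigma .$$
For small $\varepsilon$ we have $\Phi_z\ge0$. Moreover, with the right side evaluated at $\zeta(z)$,
$$f(\Phi)+\varepsilon a(x,\Phi)=-q''-\varepsilon q_1''+\varepsilon gq'-\varepsilon\sigma f'(q)+O(\varepsilon^2).\tag{6.1}$$
In particular, $v_0=\Phi(\cdot,-\infty)$ and $v_1=\Phi(\cdot,+\infty)$ are strict periodic stationary subsolutions of (AC). They lie within $C\varepsilon$ of $0$ and $1$, respectively.

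*Step 2: the subsolution.* By Lemma 2.1(b), $S$ is a $(g-\delta)$-subflow. Let $d=\operatorname{dist}(x,S_t)$ and
$$\underline u=\Phi(x,z),\qquad z=\ell+2-d/\varepsilon.$$
This function is upper semicontinuous. Where $d>0$, Lemma 2.2 gives, in the viscosity sense,
$$\varepsilon^2(\underline u_t-\Delta\underline u)-f(\underline u)-\varepsilon a(x,\underline u)\le\varepsilon\Phi_z(g-\delta+Ld)-\Phi_{zz}-f(\Phi)-\varepsilon a(x,\Phi)+C\varepsilon^2.$$
To transfer test functions where $\Phi_z=0$, first add $\gamma\arctan z$ to $\Phi$, and then let $\gamma\downarrow0$.

If $|z|\le\ell$, then $Ld\le\delta/2$. By (6.1), the right side is at most $\varepsilon\big(-\frac\delta2q'+\sigma f'(q)\big)+C\varepsilon^2<0$. If $|z|\ge\ell$, it is at most $\varepsilon\sigma f'(q(\zeta))+C\varepsilon^2<0$.

If $d(x_*,t_*)=0$, comparison with shrinking balls shows that $d(x,t)<\varepsilon$ for nearby points with $t\le t_*$. There $\underline u=v_1$, so the subsolution test holds at $(x_*,t_*)$ as well. Thus $\underline u$ is a subsolution on all of space-time.

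*Step 3: initial ordering.* For small $\tau>0$, the functions $v_i+\tau-2b\exp(-t)$, $i=0,1$, are subsolutions. Indeed, $v_i$ is a strict subsolution, and the reaction term has $u$-derivative at most $-1$ on the relevant range. Initially these functions lie below $-b$ and $1-b$, respectively.

Choose $t_0$ with $2b\exp(-t_0)\le\tau/2$. Then $u(\cdot,t_0)\ge v_0$. Also, the solution $\hat u$ with constant datum $1-b$ satisfies $\hat u(\cdot,t_0)\ge v_1+\tau/2$. The heat kernel bound for $(\hat u-u)_+$ shows that $u(\cdot,t_0)\ge v_1$ on some half-space $\{e\cdot x\le-R'\}$.

Choose $s$ so large that this half-space contains the $1$-neighbourhood of $S_{t_0}$. Since $\underline u\le v_1$ everywhere and $\underline u=v_0$ where $d\ge1$, we have $\underline u\le u$ at time $t_0$. Comparison completes the proof. ∎

**Proof of Theorem 1.** If $0<c'<\bar c$, Propositions 5.1 and 6.1 give $\liminf_tR^\varepsilon(t)/t\ge c'$ for all small $\varepsilon$. If $\bar c\le0$, no lower bound is needed.

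Now let $c''>\bar c_+$, and take $w$ from Corollary 3.2. The function $1-u^\varepsilon$ is front-like in direction $-e$, for an equation of the form (AC) with forcing $-g$. Apply Proposition 6.1 to it, with profile $-w$ and speed $-c''$. This gives $u^\varepsilon\le C\varepsilon$ on $\{e\cdot x+w\ge c''t+s\}$ for large $t$. As $w$ is bounded, $\limsup_tR^\varepsilon(t)/t\le c''$. ∎

**Remark 6.2.** In any dimension, Proposition 6.1 can be applied to the wave of Theorem 2(i) for the forcing $g-\delta$. So the conclusion of Theorem 1 holds whenever $F\mapsto\bar c(g+F,e)_+$ is left-continuous at $0$. By monotonicity, this fails for at most countably many constant shifts of a given $g$.

## 7. Homogenization: proof of Corollary 4

Assume first that there are no channels of either sign. If $\bar c(g,e)>0$, Theorem 2 gives a Lipschitz corrector, and hence $\underline c=\bar c$. If $\underline c<0$, apply the same argument to $(-g,-e)$. In the remaining case $\bar c\le0\le\underline c$, so both speeds vanish.

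For fixed $t$, $m(t)$ is continuous in $e$ by stability. Thus $\bar c$ is upper semicontinuous in $e$ and $\underline c$ is lower semicontinuous. Their common value is therefore continuous.

We next show that equality of the two speeds implies homogenization; for $g>0$ this is in [GK]. Let $u^\eta$ solve
$$u_t=\eta\operatorname{tr}(P(Du)D^2u)+g(x/\eta)|Du|$$
with a fixed bounded uniformly continuous datum. Suppose that $\psi$ touches $\limsup^*u^\eta$ strictly from above at a positive time, with derivatives $p=D\psi$ and $\psi_t$ there. Let $(x_\eta,t_\eta)$ be approximating maximum points of $u^\eta-\psi$. Along a subsequence, the functions
$$\eta^{-1}\big[u^\eta(x_\eta+\eta y,t_\eta+\eta s)-u^\eta(x_\eta,t_\eta)\big]$$
have an upper relaxed limit $v$ that is a subsolution of (MC) for a translate of $g$. It satisfies $v\le p\cdot y+\psi_ts$ and $v(0,0)=0$.

Comparison from time $-T$ gives $0\le-\psi_tT+|p|\,m(T)$, where $m$ corresponds to $e=-p/|p|$. The last term is absent if $p=0$. Letting $T\to\infty$ gives $\psi_t\le\bar c\,|p|$. The lower relaxed limit is treated symmetrically. Smooth barriers show that both limits attain the initial datum. Comparison for the effective equation then gives locally uniform convergence.

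It remains to treat the three cases.

(a) The stability inequality with test function $1$ would give
$$0\ge\int_\Sigma\big(|A|^2\pm\partial_Ng\big)\ge\int_\Sigma\Big(\frac{g^2}{n-1}-|Dg|\Big)>0.$$

(b) By the monotonicity formula, a closed immersed hypersurface of $\mathbb T^n$ with $|H|\le1$ has area at least some $c_n>0$. But a channel of either sign has $|\Sigma|\le\|g\|_\infty$.

(c) All head speeds are positive, so it suffices to show that each wave is finite. Suppose instead that $\omega=\{w<\infty\}$ is a channel. It retracts along its collar onto a compact surface, and its lift has no bounded component. Hence it contains a loop that is not contractible in $\mathbb T^2$.

This loop lifts to a curve $\Gamma$ that lies in a strip $\{|\nu\cdot x|\le R\}$ and separates the two sides of the strip. Let $G$ be the component of $\mathbb R^2\setminus\Gamma$ containing $\{\nu\cdot x>R\}$. The set $G\cap\omega^c$ is nonempty, closed, and relatively open in $\omega^c$. By (4.1), it is a stationary $(-g)$-subflow. It is contained in $\{\nu\cdot x\ge-R\}$. Lemma 2.1(a) gives $\bar c(-g,-\nu)\ge0$, that is, $\underline c(g,\nu)\le0$. This contradicts the hypothesis. ∎

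## 8. The trailing edge: proof of Theorem 5

Write $x=(y,z)$. Take a smooth $1$-periodic function $g(y)$ with
$$g=0\ \text{ on }[-\tfrac18,\tfrac18],\qquad g>0\ \text{ on }(\tfrac18,\tfrac78),\qquad g\ge20\ \text{ on }[\tfrac14,\tfrac34],$$
and put $a=g\int q'^2$.

**The sharp interface.** The closed discs of radius $\frac14$ centred at $(\frac12,16t)$ form a $g$-subflow. The grim reapers
$$\Big\{|y|<\tfrac18,\ \ z\ge4\pi t-\tfrac1{4\pi}\log\cos4\pi y\Big\}$$
move by curvature inside $\{g=0\}$, so they form a $(-g)$-subflow. Lemma 2.1(a) gives $\bar c\ge16$ and $\underline c\le4\pi$.

**The diffuse interface.** By uniqueness for (3.5), the wave $w$ depends only on $y$. If $\omega\ne\mathbb T^2$, its boundary consists of lines on which $g=0$, and $\int_\omega g>0$. In either case $\omega\supset\{g>0\}$.

Let $I=[\frac15,\frac45]$ and $0<c'<16$. For small $\varepsilon$, define
$$v(y)=\lim_{R\to\infty}\inf\{u^\varepsilon(y,z,t):t\ge R,\ z\le c't-R,\ \},$$
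and replace $v$ by $\inf_{k\in\mathbb Z}v(\cdot+k)$ with the infimum over $k$ taken before the limit in $R$. Thus
$$v(y)=\lim_{R\to\infty}\inf\{u^\varepsilon(y+k,z,t):k\in\mathbb Z,\ t\ge R,\ z\le c't-R\}.$$
Propositions 5.1 and 6.1 give $v\ge-C\varepsilon$ everywhere and $v\ge1-C\varepsilon$ on $I$. By parabolic estimates, $v$ is Lipschitz and periodic, and the limit is uniform in $y$. It is the infimum of a compact family of entire solutions, and this family is invariant under translations in $z$ and $t$. Hence $v$ is a stationary supersolution. Since $a\ge0$,
$$\varepsilon^2v''+f(v)\le0.$$
As $f(1-u)=-f(u)$, each function $v_s(y)=1-v(y+s)$ satisfies the reverse inequality.

We claim that $v_{1/2}\le v$. For every $y$, either $y$ or $y+\frac12$ lies in $I$ modulo $1$. So at a positive maximum of $v_{1/2}-v$, both functions would be within $C\varepsilon$ of the same well. Near that point $\varepsilon^2(v_{1/2}-v)''\ge f(v)-f(v_{1/2})>0$, which is impossible.

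No $v_s$ coincides with $v$, because $I$ and $I-s$ overlap modulo $1$. By the strong maximum principle, $v_s\le v$ implies $v_s<v$. The set of such $s$ is therefore nonempty, open and closed, so $v_s<v$ for all $s$.

Taking $s=0$ gives $v>\frac12$. At a minimum point of $v$ we have $f(\min v)\le0$, and hence $v\ge1$. It follows that $r^\varepsilon(t)\ge c't-R$ for some $R$ and all large $t$. Letting $c'\uparrow16$ completes the proof. ∎
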